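\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An identity theorem for equations with a random potential]{An identity theorem for elliptic equations with a random potential and inverse scattering from sparse data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic equations of arbitrary order with bounded measurable coefficients and a random potential, for example a Gaussian field of finite order. The main result is that, almost surely, any prescribed infinite family of independent linear measurements determines a wave which has crossed the random region. In particular, solutions of the Schr\"odinger and plate equations obey the identity theorem of one complex variable: they are determined by their values on any prescribed set with an accumulation point. For all scalar equations in this class, nonzero solutions have null zero sets. The first step is an almost sure unique continuation principle, valid also for systems and at all frequencies simultaneously. For the lossy biharmonic wave equation, we deduce that one source, one frequency and any infinite set of point receivers or far-field directions determine a cavity in a random plate.
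\end{abstract}

\maketitle

\section{Introduction}

A uniqueness proof in inverse scattering usually begins by continuing the wave from the sensors to the scatterer. This step can fail for two reasons. If the medium is rough, the equation may have no unique continuation principle. If the sensors are sparse, a nonzero wave may vanish on all of them, as happens in free space when they lie in a plane. This paper shows that a random potential, however weak, removes both obstructions with probability one.

Our starting point is the biharmonic wave equation
\begin{equation}\label{eq:plate}
\Delta^2u-(k^2+{\rm i}\sigma k)u+\rho u=-\delta_y\quad\text{in}~\mathbb R^d,
\end{equation}
studied by Li and Wang \cite{LW}. Here $k>0$ is the wavenumber, $\sigma\ge0$ is the damping and $\rho$ is random. More generally, let $\Omega\subset\mathbb R^d$ be open, with $d\ge2$, and consider
\begin{equation}\label{eq:P}
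P=P_0+\rho,\qquad P_0u=\sum_{|\alpha|,|\beta|\le n}(-1)^{|\alpha|}\partial^\alpha(A_{\alpha\beta}\partial^\beta u).
\end{equation}
The coefficients $A_{\alpha\beta}\in L^\infty(\Omega;\mathbb C^{N\times N})$ are deterministic. We assume only G\aa rding's inequality $\Re\langle P_0u,u\rangle\ge c\|u\|_{H^n}^2-C\|u\|_{L^2}^2$ on $H_0^n(\Omega)$. Solutions are weak solutions in $H^n_{loc}$.

Let $\mathcal P$ be the separable Banach space of distributions $\sum_{|\alpha|\le n}\partial^\alpha F_\alpha$, where the $F_\alpha$ are real, continuous and tend to zero at infinity. By the Leibniz rule, multiplication by an element of $\mathcal P$ has the form of $P_0$, without top order terms.

\begin{assumption}\label{as:rho}
The potential $\rho$ is a random element of $\mathcal P$, and $U\subset\Omega$ is open. For each compact subset of $U$ there are $s\in\mathbb N$ and $C>0$ such that, for all real $\varphi\in C_0^\infty$ supported in that subset, the laws of $\rho$ and $\rho+\varphi$ are at total variation distance at most $C\|\varphi\|_{C^s}$.
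\end{assumption}

The basic example is the microlocally isotropic Gaussian field
\begin{equation}\label{eq:field}
\rho=\sqrt\mu\,(1-\Delta)^{-m/4}\dot W,\qquad \sqrt\mu\in C_0^\infty(\mathbb R^d),\quad m>d-2n,
\end{equation}
where $\dot W$ is white noise and $U=\{\mu>0\}$. It has H\"older regularity $\frac{m-d}2-\epsilon$ for every $\epsilon>0$, and so belongs to $\mathcal P$. Adding $\varphi$ shifts $\dot W$ by $(1-\Delta)^{m/4}(\varphi/\sqrt\mu)$, so the assumption follows from the Cameron--Martin theorem. The field may be arbitrarily small, with any finite number of derivatives. For $n=2$ and $d=2,3$ it may also be white noise. Adding any independent potential in $\mathcal P$ preserves the assumption.

Inverse scattering for such fields goes back to \cite{LPS} and was developed in \cite{CHL,LW,LLWY}. These works recover the strength $\mu$ from data at arbitrarily high frequencies, collected on an open set of points or directions. More general laws are discussed in \cite{Car}. For \eqref{eq:plate} with $m\in(d-1,d]$, Li and Wang also proved that there are no nonzero compactly supported solutions. Their argument uses complex exponentials and the constant principal part.

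For deterministic second order equations, unique continuation holds when the leading coefficients are real and Lipschitz \cite{AKS}. For $d\ge3$ it fails for H\"older coefficients of any exponent below one \cite{P63,Mil,Man}; see \cite{Jez} for recent work near the threshold. For fourth order equations it fails even with smooth coefficients \cite{P61}. Randomness has been used to obtain unique continuation on the lattice $\mathbb Z^2$ \cite{DS} and Weyl laws for non-self-adjoint operators \cite{Sjo}. Generic properties of eigenfunctions were studied in \cite{Uhl}.

We first prove that $P-\lambda$ almost surely has the unique continuation property in $U$ for all $\lambda\in\mathbb C$ (Theorem \ref{tm:ucp}). The main result goes much further: the open set on which the solution vanishes can be replaced by any infinite family of linear conditions. Suppose that $\Omega$ is the disjoint union of a source region $\mathcal O$, the random region $U$ and a measurement region $\mathcal M$. We say that $U$ \emph{separates} $\mathcal O$ from $\mathcal M$ if $U$ is connected and there is $\chi\in C^\infty(\Omega;[0,1])$ such that $\chi=0$ near $\mathcal O$, $\chi=1$ near $\mathcal M$, and $\Gamma:=\supp\nabla\chi$ is a compact subset of $U$.

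\begin{theorem}\label{tm:main}
Let $N=1$, let Assumption \ref{as:rho} hold, and let $U$ separate $\mathcal O$ from $\mathcal M$. Fix $\theta_1,\theta_2,\ldots\in H^{-n}(\Omega)$ supported in $\mathcal M$. The following holds almost surely. Suppose that $P:H_0^n(\Omega)\to H^{-n}(\Omega)$ is invertible and that the functions $(P^*)^{-1}\theta_j|_U$ span an infinite dimensional space. If $u\in H_0^n(\Omega)$ satisfies
\[
Pu=0\quad\text{in}~U\cup\mathcal M,\qquad\langle u,\theta_j\rangle=0\quad\forall\,j,
\]
then $u=0$ in $U$.
\end{theorem}

If the span is finite dimensional, then only finitely many of the measurements are independent. So there is no intermediate case: a family of measurements either has finite rank or loses no information. No condition is imposed on its density or geometry.

\begin{theorem}\label{tm:id}
Let $N=1$ and let Assumption \ref{as:rho} hold. Consider solutions of $Pu=0$ on arbitrary connected open subsets of $U$.
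\begin{itemize}
\item[(i)] Suppose that $2n>d$, or that $n=1$ and the coefficients are real. Fix distinct points $x_j\to x_0\in U$. Almost surely, every solution defined near $x_0$ which vanishes at $x_j$ for all large $j$ is identically zero.
\item[(ii)] Fix a Lebesgue point $x_0\in U$ of the leading coefficients. Almost surely, no nonzero solution vanishes to infinite order at $x_0$ in the $L^2$ sense.
\item[(iii)] Almost surely, the zero set of every nonzero solution has measure zero.
\end{itemize}
\end{theorem}

Part (i) is false for $\Delta$ and $\Delta^2$. We know of no earlier result like it, or like Theorem \ref{tm:main}, even for $-\Delta+\rho$. The exceptional null set must depend on the points, since each realization has solutions with infinite zero sets.

Finally we return to \eqref{eq:plate}. Let $D$ be an open ball. A \emph{cavity} is the closure $O\subset D$ of a Lipschitz open set, with connected complement. Its field $u_O\in H_0^2(\mathbb R^d\setminus O)$ solves \eqref{eq:plate} outside $O$.

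\begin{theorem}\label{tm:inv}
Let $d\in\{2,3\}$ and $k,\sigma>0$. Let $\rho$ be given by \eqref{eq:field} with $m>d-4$ and $\{\mu>0\}=D$. Fix an infinite set of points outside $\overline D$, or an infinite set of directions. The data of a wave are its values at these points, or its far-field pattern in these directions. Almost surely the following statements hold.
\begin{itemize}
\item[(i)] If $u\in H^2(\mathbb R^d)$ solves the homogeneous equation outside a compact set $Z\subset D$ and has zero data, then $u=0$ in the unbounded component of $\mathbb R^d\setminus Z$.
\item[(ii)] For every $y\notin\overline D$ and all cavities $O_1,O_2$, if $u_{O_1}-u_{O_2}$ has zero data, then $O_1=O_2$.
\end{itemize}
\end{theorem}

Here the realization is a known background, in contrast with \cite{LW}. Both statements fail for $\rho=0$, by reflection, when the receivers and the source lie in a hyperplane through the centre of $D$. Note also that the far-field pattern discards the evanescent part of a biharmonic wave; by (i), the random layer allows it to be recovered.

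The proofs use no Carleman estimate. Suppose that a solution satisfies some constraints to precision $e^{-L}$. We replace it by a regularized solution which depends semialgebraically on a small random perturbation. As in Nevanlinna's lemma on the logarithmic derivative, its derivatives are typically bounded by $L^{O(1)}$ times the solution itself, locally in space. This forces the Green operator to have low rank between the sets where the solution is large and where it is small, which ellipticity forbids if the two sets are close. The last step was suggested by the irreducibility criterion for forms \cite{Ouh}. We also use Widman's hole filling, De Giorgi's isoperimetric lemma, a dimension count in the spirit of \cite{CM}, and a chaining argument modelled on Loewner's capacity estimate.

We write $\|\cdot\|_E$ and $\|\cdot\|_{n,E}$ for the $L^2$ and $H^n$ norms on $E$. The events below are Boolean combinations of analytic sets, and are therefore measurable for the completed probability \cite[Section 29]{Kec}.

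Section \ref{sec:2} collects deterministic estimates. Unique continuation is proved in Section \ref{sec:3}, and Theorems \ref{tm:main} and \ref{tm:id} in Section \ref{sec:4}. Section \ref{sec:5} treats the inverse problem, and Section \ref{sec:6} describes what remains open.

\section{Preliminaries}\label{sec:2}

Cubes have sides parallel to the axes, $tQ$ denotes the concentric dilate of $Q$, and $Q_0=(-1,1)^d$. For $\Lambda\ge1$, let $\mathcal E(\Lambda)$ be the class of operators which can be written like $P_0$ with coefficients bounded by $\Lambda$, and which satisfy
\[
\Re\langle Pu,u\rangle\ge\Lambda^{-1}\|u\|_{n,Q_0}^2\quad\forall\,u\in H_0^n(Q_0).
\]
By the inequalities of G\aa rding and Poincar\'e, $P-\lambda$ is coercive on all sufficiently small cubes. Rescaling such a cube to $Q_0$ gives an operator in some $\mathcal E(\Lambda)$ and preserves Assumption \ref{as:rho}. Unless stated otherwise, constants depend only on $d,n,N,\Lambda$.

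\subsection{Energy estimates}

We use two forms of the Poincar\'e inequality. If $R$ is a cube of side $h$ and $E\subset R$ has measure at least $\beta|R|$, then
\begin{equation}\label{eq:poin}
\|w\|_R\le C_\beta\big(\|w\|_E+h^n\|\nabla^nw\|_R\big).
\end{equation}
If $F$ is a real $H^1$ function on a unit cube and both $\{F\le a\}$ and $\{F\ge a'\}$ have measure at least $\beta$, then
\begin{equation}\label{eq:DG}
\beta(a'-a)\le C\int_{\{a<F<a'\}}|\nabla F|.
\end{equation}

\begin{lemma}\label{lm:shell}
Let $P\in\mathcal E(\Lambda)$. Let $Q\subset Q'\subset Q_0$ be concentric cubes such that $\Sigma=Q'\setminus Q$ has thickness $h$, and let $u\in H^n(Q')$ solve $Pu=0$. There is a constant $\gamma\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $\|\nabla^ju\|_Q\le Ch^{-j}\|u\|_{Q'}$ for $j\le n$.
\item[(ii)] If $\Sigma$ is tiled by cubes of side $h$ and $E\subset\Sigma$ fills at least half of each tile, then $\|u\|_{n,Q}\le\gamma\|u\|_{n,Q'}+Ch^{-n}\|u\|_E$.
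\item[(iii)] If $u$ is orthogonal on each tile to the polynomials of degree less than $n$, then $\|u\|_{n,Q}\le\gamma\|u\|_{n,Q'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a cutoff $\zeta\in C_0^\infty(Q')$ equal to one on $Q$. Then $\langle P(\zeta u),\zeta u\rangle=\langle P((\zeta-1)u),\zeta u\rangle$, and the right side is an integral over $\Sigma$. Coercivity and interpolation on cubes of side $h$ give
\[
\|u\|_{n,Q}^2\le C\big(\|\nabla^nu\|_\Sigma^2+h^{-2n}\|u\|_\Sigma^2\big).
\]
In cases (ii) and (iii), estimate $\|u\|_\Sigma$ by the Poincar\'e inequality on each tile. Then use $\|\nabla^nu\|_\Sigma^2\le\|u\|_{n,Q'}^2-\|u\|_{n,Q}^2$ and move the last term to the left. The same step gives $\|u\|_{n,Q}\le\gamma\|u\|_{n,Q'}+Ch^{-n}\|u\|_{Q'}$ in general. Part (i) follows by the iteration lemma \cite[Lemma V.3.1]{Gia} and interpolation.
\end{proof}

\subsection{Solutions seen from a small cube}

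\begin{lemma}\label{lm:dim}
Let $P\in\mathcal E(\Lambda)$, $r_0\le\frac14$ and $t\ge\log\frac1{r_0}$. Let $Q$ be a cube of side at most $r_0$, centred in $\frac12Q_0$. The space of solutions in $H^n(Q_0)$ has a closed subspace of codimension at most $C(t/\log\frac1{r_0})^{d-1}$ on which $\|u\|_{n,Q}\le e^{-t}\|u\|_{n,Q_0}$.
\end{lemma}

\begin{proof}
For an integer $\nu\ge2$, consider the cubes concentric with $Q$ whose sides are $r_0(1+2/\nu)^i\le1$, $0\le i\le J$. We may take $J\ge\frac\nu4\log\frac1{r_0}$. Each shell between consecutive cubes has $(\nu+2)^d-\nu^d$ tiles. The restriction $T_i$ of solutions from one cube to the next smaller one is a compact contraction in the $H^n$ norms. By Lemma \ref{lm:shell}(iii), its singular values satisfy $s_{M+1}(T_i)\le\gamma$ for some $M\le C\nu^{d-1}$. Norms of exterior powers are submultiplicative, so the composition $T$ satisfies
\[
s_{2M}(T)^{2M}\le\prod_{j\le2M}s_j(T)\le\prod_{i}\prod_{j\le2M}s_j(T_i)\le\gamma^{MJ}.
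\]
It remains to choose $\nu=\lceil Ct/\log\frac1{r_0}\rceil$.
\end{proof}

\section{The unique continuation}\label{sec:3}

In this section $N$ is arbitrary.

\begin{theorem}\label{tm:ucp}
Under Assumption \ref{as:rho}, the following holds almost surely. Let $\lambda\in\mathbb C$, and let $u\not\equiv0$ solve $Pu=\lambda u$ in a connected open set $U'\subset U$. For every compact $Z\subset U'$ there is $C$, depending on $P,\lambda,u$ and $Z$, such that
\begin{equation}\label{eq:lower}
\|u\|_{B(x,r)}\ge\exp\big(-\exp(Cr^{-1/2})\big)
\end{equation}
for $x\in Z$ and all small $r$. In particular, $u$ vanishes on no nonempty open set.
\end{theorem}

Throughout, $L$ is a sufficiently large power of two. Exponents written as $O(1)$ depend only on $d$ and $n$.

\subsection{Tame solutions}

Let $r_0\le\frac18$, and fix a cube $Q_*\subset\frac12Q_0$ of side $r\in[L^{-1},r_0]$. Divide it into \emph{blocks} of side $r/L$, and further into \emph{cells} of side
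\[
\ell=rL^{-3n-d-1}.
\]
The blocks form $L/2$ concentric \emph{shells}. Divide $2Q_*$ into \emph{subcells} of side $\ell/L^2$. Let $\mathcal F$ consist of one bump function in each subcell, obtained by rescaling a fixed nonzero $C_0^\infty$ function with values in $[0,1]$.

Let $P\in\mathcal E(\Lambda)$. A solution $u$ in $Q_0$ with $\|u\|_{n,Q_0}\le1$ is called \emph{$K$-tame} if, for every $\varphi\in\mathcal F$, there are $\dot u\in H^n(Q_0)$ and $\dot\lambda\in\mathbb C$ such that
\begin{equation}\label{eq:tame}
\begin{gathered}
P\dot u=(\dot\lambda-\varphi)u,\qquad\|\dot u\|_{n,Q_0}+|\dot\lambda|\le L^K,\\
\|\dot u\|_q\le L^K(\|u\|_q+e^{-L})\quad\text{for every cell}~q.
\end{gathered}
\end{equation}
In this subsection constants may depend on $K$. They do not depend on $r_0$, although the lower bound for $L$ may.

The first lemma shows that $\varphi u$ can serve as a point source.

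\begin{lemma}\label{lm:source}
Let $u$ be a solution with $\|u\|_{n,Q_0}\le1$. For each cell $q$ with $\|u\|_q\ge e^{-L}$ there are $\varphi\in\mathcal F$ and $0<\alpha_q\le L^{O(1)}/\|u\|_q$ such that $g_q=\alpha_q\varphi u$ is supported in $2q$ and $e_q=\int g_q$ is a unit vector. Moreover, let $E$ be a union of such cells, let $E^*$ be the union of their doubles, and put $e=e_q$ on $q$. Then, for $w\in H^1(Q_0)$,
\begin{equation}\label{eq:sample}
\|w\cdot\bar e\|_E\le\Big(\sum_{q\subset E}|q|\,|\langle w,g_q\rangle|^2\Big)^{1/2}+CL^d\ell\,\|\nabla w\|_{E^*}.
\end{equation}
\end{lemma}

\begin{proof}
Put $q_j=(1+j/L)q$. Since $\|u\|_{2q}\le e^L\|u\|_q$, there is $j<L$ with $\|u\|_{q_{j+1}}\le3\|u\|_{q_j}$. Lemma \ref{lm:shell}(i) gives $\|\nabla u\|_{q_j}\le C_1L\ell^{-1}\|u\|_{q_j}$.

The cube $q_j$ consists of at most $(2L^2)^d$ subcells. We can choose one of them, $q'$, such that
\[
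\|\nabla u\|_{q'}\le2C_1L\ell^{-1}\|u\|_{q'},\qquad\|u\|_{q'}\ge\tfrac12(2L^2)^{-d/2}\|u\|_{q_j}.
\]
Indeed, the subcells violating any one of these conditions carry at most a quarter of $\|u\|_{q_j}^2$. On $q'$, the function $u$ differs from its mean by at most $CL^{-1}\|u\|_{q'}$ in $L^2$. Hence the bump of $q'$ satisfies $|\int\varphi u|\ge c|q'|^{1/2}\|u\|_{q'}$.

Take $\alpha_q=|\int\varphi u|^{-1}$. Then $\|g_q\|_{2q}\le CL^d|q|^{-1/2}$. Comparing $w$ with its mean on $2q$ and summing over $q$ gives \eqref{eq:sample}.
\end{proof}

For a tame solution, let $\phi=-\log\|u\|_q\in[0,\infty]$ on each cell $q$. With a constant $K_2=K+O(1)$ chosen below, put $b=K_2\log L$ and
\[
E_+(t)=\{\phi\le t\},\quad E_0(t)=\{t<\phi<t+b\},\quad E_-(t)=\{\phi\ge t+b\}.
\]
The next lemma bounds the number of places where $\phi$ can jump across $E_0(t)$.

\begin{lemma}\label{lm:jump}
For each $\beta>0$ there is $\epsilon_0\in(0,\beta)$ with the following property. Let $u$ be $K$-tame and $L^{1/5}\le t\le L^{4/5}$. Let $R_1,\dots,R_J$ be cubes of sides $h_i\ge L^{-3}$ whose doubles are disjoint and lie in $Q_*$. Suppose that in each $R_i$ the sets $E_\pm(t)$ have density at least $\beta$ and $E_0(t)$ has density at most $\epsilon_0$. Then
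\[
J\le C\big(t/\log\tfrac1{r_0}\big)^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $G_0$ be the Dirichlet inverse of $P$ on $Q_0$. For a cell $q\subset E_+$, take $\varphi$ from Lemma \ref{lm:source}. By \eqref{eq:tame},
\[
G_0g_q=\alpha_q(u'-\dot u+\dot\lambda\,G_0u),\qquad\alpha_q\le L^{O(1)}e^t,
\]
where $u'$ is a solution with $\|u'\|_{n,Q_0}\le CL^K$. Moreover $\|\dot u\|_{E_-}\le L^{K+O(1)}e^{-t-b}$. Apply Lemma \ref{lm:dim} with $2t$ in place of $t$, and adjoin the function $G_0u$. For a suitable $K_2$ we obtain a space $W\subset L^2(E_-)$ such that
\begin{equation}\label{eq:lowrank}
\dim W\le C\big(t/\log\tfrac1{r_0}\big)^{d-1},\qquad\dist_{L^2(E_-)}(G_0g_q,W)\le\ell^2\quad\forall\,q\subset E_+.
\end{equation}
We show that $J\le N\dim W$. Suppose not.

Choose scalar cutoffs $z_i\in C_0^\infty(2R_i)$, equal to $h_i^{n-d/2}$ on $R_i$, with $\|z_i\|_{n,Q_0}\le C$. For a unit vector $(c_i)\in\mathbb C^J$ and $1\le\nu\le N$, put $z^\nu=\sum_ic_iz_i\mathbf e_\nu$, where $\mathbf e_\nu$ is the standard basis of $\mathbb C^N$. Define the nonnegative operator
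\[
Tw=\ell^{-2}\sum_{q\subset E_+}|q|\langle w,g_q\rangle g_q.
\]
Solve $(P+T)y^\nu=Pz^\nu$ in $H_0^n(Q_0)$, and set $w^\nu=z^\nu-y^\nu=G_0Ty^\nu$. Coercivity gives
\[
\|y^\nu\|_{n,Q_0}^2+\langle Ty^\nu,y^\nu\rangle\le C.
\]
By the Cauchy--Schwarz inequality, $Ty^\nu=\sum a_qg_q$ with $\sum|a_q|\le C/\ell$. Thus \eqref{eq:lowrank} gives $\dist(w^\nu,W)\le C\ell$.

The functions $w^\nu$ depend linearly on $(c_i)$. We may therefore choose $(c_i)$ so that every $w^\nu|_{E_-}$ is orthogonal to $W$. Using also \eqref{eq:sample}, we get
\[
\sum_\nu\Big(\|w^\nu\|_{n,Q_0}^2+(L^d\ell)^{-2}\big(\|w^\nu\|_{E_-}^2+\|y^\nu\cdot\bar e\|_{E_+}^2\big)\Big)\le C\sum_i|c_i|^2.
\]
For some $i$ with $c_i\ne0$, the contribution of $R_i$ to the left side is at most $C|c_i|^2$.

Rescale this $R_i$ to a unit cube and divide all functions by $c_ih_i^{n-d/2}$, keeping the notation. Since $L^d\ell h_i^{-n}\le L^{-1}$, we now have
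\[
\|\nabla^nw^\nu\|\le C,\qquad\|w^\nu\|_{E_-}+\|(\mathbf e_\nu-w^\nu)\cdot\bar e\|_{E_+}\le C/L.
\]
By \eqref{eq:poin} and interpolation, $F=(\sum_\nu|w^\nu|^2)^{1/2}$ satisfies $\|\nabla F\|\le C_\beta$. Outside a set of measure $CL^{-2}$ we have $F\le\frac13$ on $E_-$ and, because $|e|=1$, also $F\ge\frac23$ on $E_+$. Now \eqref{eq:DG} gives $\beta\le C_\beta(\epsilon_0+CL^{-2})^{1/2}$. This is false for small $\epsilon_0$ and large $L$.
\end{proof}

Call a shell \emph{good} if, in each of its blocks, at least half of the cells satisfy $\|u\|_q\ge e^{-\sqrt L}$.

\begin{lemma}\label{lm:good}
There is $r_0=r_0(d,n,N,\Lambda,K)>0$ with the following property. If $u$ is $K$-tame and $\|u\|_{\frac12Q_*}\ge e^{-L^{1/4}}$, then all but $L/1000$ of the shells are good.
\end{lemma}

\begin{proof}
Let $\psi$ be the function $\log\phi/\log L$, truncated to $[\frac15,\frac45]$. For each dyadic subcube $Q$ of $Q_*$, choose a median $\med Q$ of $\psi$ on $Q$. For $Q$ of generation $j<\log_2L$, let $\delta_Q$ be the maximum of $|\med Q'-\med Q|$ over its children $Q'$. We claim that in each generation
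\begin{equation}\label{eq:energy}
\sum_{Q:\ \delta_Q\ge L^{-1/10}}\delta_Q^d\le C\big(\log\tfrac1{r_0}\big)^{1-d}.
\end{equation}

Fix a cube $Q$ in this sum, and put $\beta=2^{-d-5}$. For $\tau$ in an interval $I_Q\subset(\frac15,\frac45)$ of length $\delta_Q$, the density of $E_+(L^\tau)$ in $Q$ lies between $16\beta$ and $1-16\beta$. A given point belongs to $E_0(t)$ only for $t$ in an interval of length $b$. Hence
\[
\int_{I_Q}L^\tau\frac{|E_0(L^\tau)\cap Q|}{|Q|}\,d\tau\le\frac b{\log L}=K_2.
\]
So there is $I_Q'\subset I_Q$, of measure at least $\delta_Q/2$, such that for $\tau\in I_Q'$ and $t=L^\tau$ the density of $E_0(t)$ in $Q$ is at most $2K_2/(\delta_Qt)$.

Fix such a $t$ and normalize $Q$ to have side one. Put $\eta=C_2/(\delta_Qt)$, where $C_2$ is a large constant. Then $L^{-1}\le\eta\le C_2L^{-1/10}$. Let $F(x)$ be the density of $E_+(t)$ in the cube of side $\eta$ centred at $x$. We restrict $x$ to $(1-c)Q$, with $c=c(d)$ so small that the mean of $F$ lies in $[8\beta,1-8\beta]$.

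The set $\{2\beta<F<1-2\beta\}$ has measure at least $c\eta$. Indeed, either it has measure at least $\beta$, or \eqref{eq:DG} applies together with $|\nabla F|\le C/\eta$. The centres for which $E_0(t)$ has density greater than $\epsilon_0$ have measure at most $2K_2\eta/(\epsilon_0C_2)$, which is less than $c\eta/2$ for large $C_2$. Take a maximal $2\eta$-separated set, in the maximum norm, among the remaining centres. It gives at least $c\eta^{1-d}$ cubes as in Lemma \ref{lm:jump}, with disjoint doubles inside $Q$. Their original sides are at least $\eta r/L\ge L^{-3}$.

Apply that lemma to all these cubes, for all $Q$ of one generation with $\tau\in I_Q'$. The factor $t^{d-1}$ cancels, and we obtain
\[
\sum_{Q:\ \tau\in I_Q'}\delta_Q^{d-1}\le C\big(\log\tfrac1{r_0}\big)^{1-d}.
\]
Integration in $\tau$ proves \eqref{eq:energy}.

Choose $\delta>0$ with $\sum_{j\ge0}\delta2^{-j/(2d)}=\frac1{40}$. Call a cube $Q$ of generation $j$ exceptional if $\delta_Q>\max\{L^{-1/10},\delta2^{-j/(2d)}\}$. By \eqref{eq:energy}, there are at most $C2^{j/2}(\log\frac1{r_0})^{1-d}$ such cubes in generation $j$. Each meets at most $2^{-j}L$ shells. If $r_0$ is small, all but $L/1000$ shells therefore meet no exceptional cube. Every block $R$ in one of these shells satisfies
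\[
|\med R-\med Q_*|\le\tfrac1{40}+L^{-1/10}\log_2L\le\tfrac1{20}.
\]

Suppose that $\med Q_*>\frac25$. Then $\{\psi\ge\frac7{20}\}$ fills half of every block in at least $L/5$ shells outside $\frac12Q_*$. Applying Lemma \ref{lm:shell}(ii) to these shells in turn gives
\[
\|u\|_{\frac12Q_*}\le\gamma^{L/5}+L^{O(1)}e^{-L^{7/20}},
\]
contrary to the hypothesis. Thus $\med Q_*\le\frac25$, and all these shells are good.
\end{proof}

\subsection{Random perturbations}

Let $Q_0\subset\Omega_1\subset\Omega$ be open sets. A \emph{wave} of $P$ is a function $u\in H_0^n(\Omega)$ with $Pu=0$ in $\Omega_1$. We call $P$ \emph{$\Lambda$-admissible} if $P\in\mathcal E(\Lambda)$, its coefficients are bounded by $\Lambda$ on $\Omega$, and it has an inverse $G:H^{-n}(\Omega)\to H_0^n(\Omega)$ of norm at most $\Lambda$.

Fix such a $P$, and let $X$ be its space of waves. Put $\lambda_0=1/(20\Lambda)$ and
\[
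\xi=\sum_{\varphi\in\mathcal F}\xi_\varphi\varphi,\qquad V=\xi-\lambda,\qquad S=S(\xi,\lambda)=(1+GV)^{-1}.
\]
If $|\xi_\varphi|\le\lambda_0$ and $|\lambda|\le4\lambda_0$, then $\|GV\|\le\frac14$ and $P+V\in\mathcal E(2\Lambda)$. Since $(P+V)S=P$, the operator $S$ maps $X$ bijectively onto the waves of $P+V$.

A \emph{constraint} is a linear contraction $\mathcal A$ from $X\oplus L^2(2Q_*)\oplus L^2(2Q_*)$ to a Hilbert space. It defines
\[
Af=\mathcal A\big(f,\,Sf|_{2Q_*},\,\xi Sf\big).
\]
Let $\mathcal D$ be either $\{0\}$ or the disc $\{|\lambda|\le\lambda_0\}$. We write $\partial_\varphi=\partial/\partial\xi_\varphi$.

\begin{lemma}\label{lm:select}
Let $p\ge1$, and let the $\xi_\varphi$ be independent and uniform on $[-L^{-p},L^{-p}]$. There is $K=K(d,n,p)$ such that, for every constraint, the following holds with probability at least $1-L^{-p}$. Suppose that some $\lambda\in\mathcal D$ and $f\in X$ satisfy
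\begin{equation}\label{eq:hyp}
\|Sf\|_{n,\Omega}\le1,\qquad\|Sf\|_{\frac12Q_*}\ge e^{-L^{1/5}},\qquad\|Af\|\le e^{-L}.
\end{equation}
Then there are functions $\lambda(\cdot)\in\mathcal D$ and $f(\cdot)\in X$ which have partial derivatives at $\xi$, such that $u=Sf$ is $K$-tame for $P+\xi-\lambda$ and
\[
\|u\|_{\frac12Q_*}\ge e^{-L^{1/4}},\qquad\|\partial_\varphi u\|_{n,\Omega}\le L^K,\qquad\|Af\|+\|\partial_\varphi(Af)\|\le e^{-L/3}
\]
for all $\varphi\in\mathcal F$. The lower bound for $L$ does not depend on $P$, $Q_*$ or $\mathcal A$.
\end{lemma}

\begin{proof}
\emph{Step 1: polynomial approximation.} Apply Lemma \ref{lm:dim}, with $r_0=\frac14$ and $t=3L$, to $P-\lambda$ at $4L$ equally spaced points of the circle $|\lambda|=2\lambda_0$. We get a space $X'\subset X$ of dimension at most $CL^d$ such that, for every unit vector $f\perp X'$, the function $\lambda\mapsto S(0,\lambda)f|_{2Q_*}$ is $O(e^{-3L})$ at these points.

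This function is holomorphic and bounded for $|\lambda|\le4\lambda_0$. On $|\lambda|\le2\lambda_0$ it is therefore within $O(2^{-4L})$ of its Taylor polynomial of degree $4L-1$. Discrete Fourier inversion bounds that polynomial by $O(L2^{-4L})$. The identity $Sf=S(0,\lambda)f-S(0,\lambda)G(\xi Sf)$ extends the bound to all complex $\xi$ with $|\xi_\varphi|\le\lambda_0$, since $\xi$ is supported in $2Q_*$.

Let $\Pi$ be the orthogonal projection onto $X'$, and set
\[
\tilde S=\sum_{j\le2L}(-GV)^j\Pi,\qquad\tilde Af=\mathcal A\big(f,\,\tilde Sf|_{2Q_*},\,\xi\tilde Sf\big).
\]
By Cauchy's estimates, for $|\lambda|\le\lambda_0$ and $|\xi_\varphi|\le L^{-p}$, the operators $S-\tilde S:X\to L^2(2Q_*)$ and $A-\tilde A$ have norm at most $e^{-2L}$, and so do their first partial derivatives.

\emph{Step 2: selection.} Let $R=(1+e^L\tilde A^*\tilde A)^{-1}$ and $Bf=\tilde Sf|_{\frac12Q_*}$. The spectral theorem gives
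\[
0\le R\le1,\qquad\|\tilde AR\|\le e^{-L/2},\qquad\|f-Rf\|\le e^{L/2}\|\tilde Af\|.
\]
Fix an orthonormal basis $(\mathsf e_i)$ of $X'$. Let $\lambda_i(\xi)$ be the lexicographically least maximizer of $\|BR\mathsf e_i\|^2$ over $\mathcal D$, and put $f_i(\xi)=\frac12R(\xi,\lambda_i(\xi))\mathsf e_i$.

If \eqref{eq:hyp} holds at $(\xi,\lambda)$, then $\|BR\|\ge ce^{-L^{1/5}}$ there. Since $R^2\le R$ and $B^*=\Pi B^*$,
\[
\|BR\|^2\le\|BRB^*\|\le C\|BR\Pi\|.
\]
Thus $\|BR\mathsf e_i\|\ge L^{-O(1)}e^{-2L^{1/5}}$ for some $i$. For this $i$, the wave $u=S(\xi,\lambda_i)f_i$ satisfies $\|u\|_{n,\Omega}\le1$ and $\|u\|_{\frac12Q_*}\ge e^{-L^{1/4}}$.

\emph{Step 3: logarithmic derivatives.} Freeze all coordinates of $\xi$ except $\xi_\varphi$. Then $\tilde A=A_0+A_1\Pi$, where $A_0$ is constant and $A_1$ is a polynomial in $(\xi_\varphi,\lambda)$ of degree at most $2L+1$. Write $R^{-1}=M_0+M_1$ with $M_0=1+e^LA_0^*A_0$. The range of $M_1$ lies in a fixed space $X''\supset X'$ of dimension $L^{O(1)}$, and $R^{-1}$ maps $M_0^{-1}X''$ bijectively onto $X''$. By Cramer's rule, $R\mathsf e_i$ is a rational function of $(\xi_\varphi,\Re\lambda,\Im\lambda)$ of degree $L^{O(1)}$, with values in a space of dimension $L^{O(1)}$. Its denominator has no real zeros. The same is true of $\tilde SR\mathsf e_i$ and $\tilde AR\mathsf e_i$.

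Let $Z$ be one of the bounded functions $\lambda_i$, $f_i$, $\tilde Af_i$ or $\tilde Sf_i|_q$, where $q$ is a cell. Let $\zeta(\xi_\varphi)$ be one of its real coordinates in an orthonormal basis of the corresponding finite dimensional space. The function $\zeta$ is semialgebraic, hence $C^1$ outside a finite set. Each level set of $\zeta$ is defined by a first order formula with a bounded number of variables and polynomials, of degree $L^{O(1)}$. For such formulas, cylindrical decomposition gives a number of cells which is polynomial in the degree \cite[Chapter 11]{BPR}. Each level set therefore has $L^{O(1)}$ components. By the area formula,
\[
\int\frac{|\zeta'|}{|\zeta|+e^{-L}}\,d\xi_\varphi\le L^{O(1)}\int_{|y|\le C}\frac{dy}{|y|+e^{-L}}\le L^{O(1)}.
\]
Summing over the coordinates and using Fubini's theorem, we find
\[
\mathbb E\,\frac{\|\partial_\varphi Z\|}{\|Z\|+e^{-L}}\le L^{p+O(1)}.
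\]
There are $L^{O(1)}$ choices of $Z$ and $\varphi$. By Markov's inequality, all these ratios are at most $L^{2p+O(1)}$ with probability at least $1-L^{-p}$.

Finally, differentiating $(P+V)u=Pf_i$ gives $(P+V)\partial_\varphi u=(\partial_\varphi\lambda_i-\varphi)u$ in $\Omega_1$. Step 1 transfers the bounds from $\tilde S,\tilde A$ to $S,A$. This proves \eqref{eq:tame} and the remaining assertions.
\end{proof}

We now pass from $\xi$ to $\rho$. Suppose that $\overline{Q_0}\subset U$, and take $s$ from Assumption \ref{as:rho}. Put $p=s(3n+d+4)+d+1$, so that $\|\xi\|_{C^s}\le CL^{-d-1}$. This fixes $K$, and then fixes $r_0$ by Lemma \ref{lm:good} for the class $\mathcal E(2\Lambda)$.

Let $\mathcal B$ be a set of operators such that $P+\xi\in\mathcal B$ has probability at most $L^{-p}$ for every fixed $\Lambda$-admissible $P$. Take $\xi$ independent of $\rho$. If $P+\xi$ is $\frac\Lambda2$-admissible, then $P$ is $\Lambda$-admissible. Comparing the laws of $\rho$ and $\rho+\xi$, we obtain
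\begin{equation}\label{eq:transfer}
\mathbb P\big(P_0+\rho~\text{is}~\tfrac\Lambda2\text{-admissible and belongs to}~\mathcal B\big)\le CL^{-d-1}.
\end{equation}
We shall use $O(L^d)$ sets $\mathcal B$ for each $L$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $L$.

\subsection{The proof of Theorem \ref{tm:ucp}}

Consider a cube with rational vertices and closure in $U$, rescaled to $2Q_0$. Take $\Omega=2Q_0$ and $\Omega_1=Q_0$. Fix an integer $\Lambda$ and a rational complex number $\lambda_*$, which we absorb into $P_0$. There are countably many such choices. For any realization, any $\lambda$ and any point of $U$, one of them makes $P$ a $\frac\Lambda2$-admissible operator, makes $|\lambda|\le\lambda_0$, and places the point in $\frac14Q_0$. The cube can be taken arbitrarily small.

Let $Q$ be a dyadic cube such that $Q_*=2Q$ is as above. Let $Q'\subset2Q$ be a dyadic cube with $\frac1{32}$ of the side of $Q$. There are $O(L^d)$ such pairs. Use the disc $\mathcal D$ and the constraint $\mathcal A(f,u,g)=u|_{Q'}$.

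The conclusion of Lemma \ref{lm:select} is then impossible. Indeed, $Q'$ contains blocks from at least $L/128$ shells, so Lemma \ref{lm:good} gives $\|u\|_{Q'}\ge e^{-\sqrt L}>e^{-L/3}$. Hence \eqref{eq:hyp} has probability at most $L^{-p}$. By \eqref{eq:transfer}, almost surely, for all large $L$, all $|\lambda|\le\lambda_0$ and all waves of $P-\lambda$ of norm at most one,
\begin{equation}\label{eq:three}
\|u\|_Q\ge e^{-L^{1/5}}\quad\Longrightarrow\quad\|u\|_{Q'}>e^{-L}.
\end{equation}

A solution near $\overline\Omega$ becomes such a wave after cutting off and normalizing. Suppose that it is nonzero on $\frac14Q_0$. By \eqref{eq:three}, a lower bound passes from a dyadic cube to its neighbours of the same size, and to its descendants five generations down. At each step $L$ is replaced by $L^5$. Consequently, on all dyadic cubes in $\frac14Q_0$ of side comparable to $32^{-j}$, the norm of $u$ is at least $\exp(-\exp(C5^j))$. Since $5<\sqrt{32}$, this gives \eqref{eq:lower} there. Connectedness and compactness complete the proof.\qed

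\section{The identity theorem}\label{sec:4}

From now on $N=1$.

\subsection{The proof of Theorem \ref{tm:main}}

Let $\Omega_1=U\cup\mathcal M$. Theorem \ref{tm:main} is the case $Y=\{y:\langle y,\theta_j\rangle=0~\forall j\}$ of the following result.

\begin{proposition}\label{pr:dich}
Let Assumption \ref{as:rho} hold, let $U$ separate $\mathcal O$ from $\mathcal M$, and fix a Borel linear subspace $Y\subset H_0^n(\Omega)$. Let $\Theta$ be the space of $\theta\in H^{-n}(\Omega)$ which are supported in $\mathcal M$ and annihilate every $y\in Y$ that solves $Py=0$ near $\mathcal M$. Almost surely, if $P$ is invertible and $Y$ contains a wave which is nonzero in $U$, then $\{(P^*)^{-1}\theta|_U:\theta\in\Theta\}$ is finite dimensional.
\end{proposition}

\begin{proof}
\emph{Step 1: differentiating the constraint.} Rescale a rational cube with closure in $U$ to $Q_0$, and let $P$ be $\Lambda$-admissible. Take $\mathcal D=\{0\}$ and $Q_*=2Q$ with $Q$ dyadic. Let $\mathcal Y$ be the closure of
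\[
\{(f,g)\in X\oplus L^2(2Q_*):f-Gg\in Y\},
\]
and let $\mathcal A(f,u,g)$ be the projection of $(f,g)$ onto $\mathcal Y^\perp$. Since $Sf=f-G(\xi Sf)$, we have $Af=0$ whenever $Sf\in Y$.

Suppose that the conclusion of Lemma \ref{lm:select} holds. Then $\partial_\varphi u=\partial_\varphi f-G\partial_\varphi(\xi u)$, and the pair $(\partial_\varphi f,\partial_\varphi(\xi u))$ is within $e^{-L/3}$ of $\mathcal Y$. So there is a pair $(f',g')$ of norm at most $2e^{-L/3}$ such that $y_\varphi=\partial_\varphi u-f'+Gg'$ belongs to $Y$. In $\Omega_1$ it satisfies
\[
(P+\xi)y_\varphi=-\varphi u+g'-\xi(f'-Gg').
\]

We apply \eqref{eq:transfer} and return to the random operator $P$. Almost surely, the following holds on the event of $\frac\Lambda2$-admissibility, for large $L$ and all these cubes $Q_*$. If $Y$ contains a wave $u_0$ with
\begin{equation}\label{eq:u0}
\|u_0\|_{n,\Omega}\le1,\qquad\|u_0\|_{\frac12Q_*}\ge e^{-L^{1/5}},
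\end{equation}
then there are a $K$-tame wave $u$ with $\|u\|_{\frac12Q_*}\ge e^{-L^{1/4}}$, and functions $y_\varphi\in Y$ and $g_\varphi\in L^2(2Q_*)$, such that
\begin{equation}\label{eq:y}
Py_\varphi=-\varphi u+g_\varphi~~\text{in}~\Omega_1,\qquad\|y_\varphi\|_{n,\Omega}\le2L^K,\qquad\|g_\varphi\|_{2Q_*}\le e^{-L/4}.
\end{equation}
Fix a realization for which this holds for all rational cubes and all integers $\Lambda$, and for which Theorem \ref{tm:ucp} holds. Assume that $P$ is invertible and that $u_0\in Y$ is a wave of norm one, nonzero in $U$. Constants may now depend on the realization, on $u_0$ and on the rational cube, but not on $\theta$ or $L$.

\emph{Step 2: a local estimate for the adjoint waves.} Let $\theta\in\Theta$ and $v=(P^*)^{-1}\theta$. Since $P^*((1-\chi)v)=-[P^*,\chi]v$, we have
\[
\|(1-\chi)v\|_{n,\Omega}\le C\|v\|_{n,\Gamma}.
\]
Suppose that \eqref{eq:u0} holds. Then $\langle Py_\varphi,v\rangle=\langle y_\varphi,\theta\rangle=0$. The distribution $Py_\varphi+\varphi u-g_\varphi$ is supported in $\mathcal O$, so it annihilates $\chi v$. Hence \eqref{eq:y} gives
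\[
|\langle\varphi u,v\rangle|\le e^{-L/4}\|v\|_{2Q_*}+CL^K\|v\|_{n,\Gamma}.
\]
On every cell with $\|u\|_q\ge e^{-\sqrt L}$, Lemma \ref{lm:source} yields
\[
|\langle v,g_q\rangle|\le\varepsilon:=L^{K+O(1)}e^{\sqrt L}\big(e^{-L/4}\|v\|_{2Q_*}+\|v\|_{n,\Gamma}\big).
\]

Consider a good shell with inner cube $Q^-$, and let $Q^+$ be the outer cube of the next shell. Apply Lemma \ref{lm:shell}(ii) to $P^*$, and then \eqref{eq:sample}, in which now $|e|=1$ is scalar. Since $(r/L)^{-n}L^d\ell\le L^{-1}$, we get
\[
\|v\|_{n,Q^-}\le(\gamma+C/L)\|v\|_{n,Q^+}+L^{O(1)}\varepsilon.
\]
By Lemma \ref{lm:good}, there are at least $L/10$ pairwise nonadjacent good shells outside $\frac12Q_*$. Iterating over them gives
\begin{equation}\label{eq:local}
\|v\|_{n,\frac12Q_*}\le e^{-cL}\|v\|_{n,2Q_*}+e^{2\sqrt L}\|v\|_{n,\Gamma}.
\end{equation}

\emph{Step 3: iteration in $L$.} Let $\Gamma'\subset U$ be a finite union of closed cubes, containing $\Gamma$ in its interior. Cover a compact neighbourhood of $\Gamma'$ in $U$ by finitely many sets $\frac14Q_0$, associated with rational cubes on which $P$ is coercive.

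For $L=2^j$, use cubes $Q_*$ of side comparable to $j^{-3/2}$. By \eqref{eq:lower},
\[
\|u_0\|_{\frac12Q_*}\ge\exp(-\exp(Cj^{3/4}))\ge e^{-L^{1/5}}
\]
for large $j$. Thus \eqref{eq:local} applies to all of them. Let $a(\delta)$ be the $H^n$ norm of $v$ on the $\delta$-neighbourhood of $\Gamma'$. Summing \eqref{eq:local} over a covering, and decreasing $c$, we obtain for small $\delta$ and large $j$
\[
a(\delta)\le e^{-c2^j}a(\delta+Cj^{-3/2})+e^{3\cdot2^{j/2}}\|v\|_{n,\Gamma}.
\]
The series $\sum j^{-3/2}$ converges, so we can iterate this inequality indefinitely from a sufficiently large $j_0$. Since $a\le\|v\|_{n,\Omega}<\infty$, it follows that
\begin{equation}\label{eq:reverse}
\|v\|_{n,\Gamma'}\le\Big(e^{3\cdot2^{j_0/2}}+\sum_{j\ge j_0}e^{-c2^j+3\cdot2^{(j+1)/2}}\Big)\|v\|_{n,\Gamma}\le C\|v\|_{n,\Gamma}.
\end{equation}

By Lemma \ref{lm:shell}(i), $\|v\|_{n,\Gamma}\le C\|v\|_{\Gamma'}$. The $H^n$ and $L^2$ norms are therefore equivalent on the space of restrictions $v|_{\Gamma'}$, which is finite dimensional by Rellich's theorem. Since $\Gamma'$ is arbitrary, \eqref{eq:reverse} also shows that this restriction determines $v|_U$.
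\end{proof}

\subsection{The proof of Theorem \ref{tm:id}}

Replace $\Omega$ by a cube centred at $x_0$, with rational side and closure in $U$. Apply Proposition \ref{pr:dich} with $\mathcal M=\overline{\frac14\Omega}$ and $\mathcal O=\Omega\setminus\frac12\Omega$, the random region being the shell between them. For a small cube, $P$ is coercive and hence invertible. A nonzero solution near $\overline\Omega$ becomes a wave after cutting off, and this wave is nonzero in the shell by Theorem \ref{tm:ucp}.

Suppose that $\theta$ is supported in a finite union $Z\subset\mathcal M$ of disjoint closed cubes, and that $v=(P^*)^{-1}\theta$ vanishes in the shell. Theorem \ref{tm:ucp}, applied to $P^*$, gives $v=0$ outside $Z$. Then $\theta$ annihilates every solution near $Z$. To contradict Proposition \ref{pr:dich}, it thus suffices to find arbitrarily many elements of $\Theta$ which are supported in such a set $Z$ and are linearly independent on the solutions near $Z$.

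(i) Let $Y$ consist of the functions whose averages over $B(x_j,r)$ tend to zero as $r\to0$, for every $x_j$ in the interior of $\mathcal M$. By the Sobolev embedding or the De Giorgi--Nash--Moser theorem \cite[Chapter 8]{GT}, solutions are continuous and satisfy $|u(x_j)|\le C\|u\|_{q_j}$ for any small cube $q_j$ centred at $x_j$. The Hahn--Banach theorem gives $\theta_j\in L^2(q_j)$ which represents evaluation at $x_j$ on solutions. Thus $\theta_j\in\Theta$.

On a cube of side $a$ centred at $x_j$, the solution with the Dirichlet data of the constant $1$ is $1+O(a)$ in $L^\infty$. This follows by rescaling, from the same two theorems. Hence some local solution is nonzero at $x_j$. Any finite number of the $\theta_j$, taken in sufficiently small disjoint cubes, are therefore independent as required.

(ii) Let $x_0=0$, and let $Y$ consist of the functions vanishing to infinite order at $0$. We use a three-scale argument of the type introduced in \cite{Sim}. Write $M_u(r)=r^{-d/2}\|u\|_{rQ_0}$. As $r\to0$, the operators rescaled from $rQ_0$ are uniformly coercive, and their coefficients converge boundedly in measure to those of a homogeneous elliptic operator $P_\infty$ with constant coefficients.

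Fix $J\in\mathbb N$. Polynomials $h$ of degree at most $J$ satisfy $M_h(\eta r)\ge c_J\eta^JM_h(r)$ for $\eta\le1$. A solution of $P_\infty u=0$ with $M_u(1)\le1$ differs from such a polynomial by at most $C_J|x|^{J+1}$ near $0$. Consequently, for a small $\eta=\eta(J)$ and $\vartheta=\eta^{J+1/2}$, such a solution satisfies
\[
M_u(\eta)\ge\vartheta\quad\Longrightarrow\quad M_u(\eta^2)\ge2\vartheta M_u(\eta).
\]
By Lemma \ref{lm:shell}(i) and compactness, for all small $r$ every solution of $Pu=0$ in $rQ_0$ satisfies
\[
M_u(\eta r)\ge\vartheta M_u(r)\quad\Longrightarrow\quad M_u(\eta^2r)\ge\vartheta M_u(\eta r).
\]
Iteration shows that, for every small $a$, the solutions in $Y$ obey
\begin{equation}\label{eq:flat}
M_u(\eta a)\le\vartheta M_u(a).
\end{equation}
The same is true on their closure in $L^2(aQ_0)$.

Since $d\ge2$, the polynomial solutions of $P_\infty h=0$ of degree at most $J$ form a space of dimension greater than $J$. They satisfy $M_h(\eta)\ge2\vartheta M_h(1)$ if $\eta$ is small. Solve the Dirichlet problem for $P$ on $2aQ_0$ with data $h(\cdot/a)$. After rescaling, the solution tends to $h$ in $H^n$ as $a\to0$. For small $a$ we obtain a space of solutions of dimension greater than $J$, whose nonzero elements violate \eqref{eq:flat}. The Hahn--Banach theorem in $L^2(aQ_0)$ now gives $J$ elements of $\Theta$ as required.

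(iii) By (ii) and Fubini's theorem, almost surely the points at which some nonzero solution vanishes to infinite order form a null set. On the other hand, centre $M_u$ at a density point of the zero set of $u$. The H\"older and Sobolev inequalities and Lemma \ref{lm:shell}(i) give $M_u(r)\le o(1)M_u(2r)$, as in \cite{FG}. So $u$ vanishes to infinite order at that point, and its zero set must be null.\qed

\section{The inverse scattering problem}\label{sec:5}

Put $\kappa^4=k^2+{\rm i}\sigma k$ with $0<\arg\kappa<\frac\pi4$, and let $P=\Delta^2-\kappa^4+\rho$. G\aa rding's inequality and the identity
\begin{equation}\label{eq:loss}
\Im\langle Pu,u\rangle=-\sigma k\|u\|_{L^2}^2
\end{equation}
show that $P$ is invertible from $H_0^2$ to $H^{-2}$ on every open set. In particular, the field of a cavity is well defined. Let $\Phi$ be the decaying fundamental solution of $\Delta^2-\kappa^4$.

\subsection{The proof of Theorem \ref{tm:inv}(i)}

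Let $D'\Subset D$ be a concentric ball of rational radius. Take
\[
\Omega=\mathbb R^d,\qquad\mathcal O=\overline{D'},\qquad U=D\setminus\overline{D'},\qquad\mathcal M=\mathbb R^d\setminus D.
\]
Choose a sequence of distinct receivers $x_j$ or directions $\hat x_j$. Evaluation at $x_j$ is bounded on $H^2$ and supported in $\mathcal M$. If $f=(\Delta^2-\kappa^4)u$ is supported in $\overline D$, the far-field pattern of $u$ at $\hat x_j$ is a nonzero constant times
\[
\int e^{-{\rm i}\kappa\hat x_j\cdot z}f(z)\,dz=-\int e^{-{\rm i}\kappa\hat x_j\cdot z}\,[\Delta^2,\chi_1]u(z)\,dz,
\]
where $\chi_1\in C_0^\infty$ equals one near $\overline D$. This is also a bounded functional supported in $\mathcal M$. In either case, denote the functionals by $\theta_j$.

Let $\theta$ be a finite combination of the $\theta_j$, and suppose that $v=(P^*)^{-1}\theta$ vanishes in $U$. Let $\tilde v$ equal $v$ outside $D'$ and zero in $D'$. Then $\sqrt\mu\,\tilde v=0$, so $\rho\tilde v=0$ and $(\Delta^2-\bar\kappa^4)\tilde v=\theta$. Hence $\theta$ annihilates $\Phi*f$ for all $f\in C_0^\infty(U)$. This means that a combination of the functions $\Phi(x_j-z)$, or of the functions $e^{-{\rm i}\kappa\hat x_j\cdot z}$, vanishes for $z\in U$. By analyticity, these functions are linearly independent on $U$. Thus the combination is trivial, and the hypothesis of Theorem \ref{tm:main} holds.

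Choose $D'\supset Z$. Theorem \ref{tm:main} gives $u=0$ in $U$. Then $u$ solves the free equation outside $\overline{D'}$, and so vanishes there by analyticity. Theorem \ref{tm:ucp} extends this to the unbounded component of $\mathbb R^d\setminus Z$.\qed

\subsection{The proof of Theorem \ref{tm:inv}(ii)}

We follow Schiffer's argument \cite[Section 5.1]{CK}. Extend $u_j=u_{O_j}$ by zero. By (i), $u_1=u_2$ in the unbounded component $W$ of $\mathbb R^d\setminus(O_1\cup O_2)$.

Let $f_j$ be the real or imaginary part of $\partial^\alpha u_j$, with $|\alpha|\le1$. The functions $\min\{f_1^\pm,f_2^\pm\}$ belong to $H_0^1(\mathbb R^d\setminus(O_1\cup O_2))$ and equal $f_1^\pm$ on $W$. Hence $f_1|_W\in H_0^1(W)$, and it follows that $u_1\mathbf 1_W\in H^2(\mathbb R^d)$.

The function $w=u_1-u_1\mathbf 1_W$ vanishes on $O_1$ and near $y$, so it is an admissible test function for the equation of $u_1$. Its derivatives vanish almost everywhere on $W$, and those of $u_1\mathbf 1_W$ vanish almost everywhere off $W$. Therefore $\langle Pw,w\rangle=\langle Pu_1,w\rangle=0$. By \eqref{eq:loss}, $w=0$, and so $u_1=0$ on $O_2$.

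If $O_2\not\subset O_1$, then $u_1$ vanishes on a nonempty open subset of the connected set $D\setminus O_1$. By Theorem \ref{tm:ucp}, it vanishes in $D$. It then solves the free equation in $\mathbb R^d\setminus\{y\}$, and is zero by analyticity. This contradicts \eqref{eq:plate}. Exchanging the two cavities completes the proof.\qed

\section{Conclusion}\label{sec:con}\label{sec:6}

A random potential of finite order gives unique continuation to every strongly elliptic equation or system with bounded measurable coefficients. For scalar equations, it also makes every prescribed infinite family of independent measurements complete. For biharmonic waves, this yields uniqueness for a cavity from one source, one frequency and arbitrarily sparse infinite data.

The results have several limitations. Theorem \ref{tm:ucp} is an almost sure statement in the region where the noise is nondegenerate, so it does not contain the pathwise theorem of \cite{LW}. Theorems \ref{tm:main}--\ref{tm:inv} concern scalar equations at a fixed frequency, and the null set may depend on that frequency. Some roughness is necessary: for analytic coefficients, the Cauchy--Kovalevskaya theorem gives nonzero local solutions which vanish on a hyperplane. We have not determined the exact threshold. Other open questions are the lossless case of Theorem \ref{tm:inv}, stability with finitely many sensors, and the recovery of a scatterer when the realization of the background is unknown.

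\begin{thebibliography}{99}

\bibitem{AKS} N. Aronszajn, A. Krzywicki, and J. Szarski, A unique continuation theorem for exterior differential forms on Riemannian manifolds, Ark. Mat., 4 (1962), 417--453.

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy, Algorithms in Real Algebraic Geometry, 2nd ed., Springer, 2006.

\bibitem{CHL} P. Caro, T. Helin, and M. Lassas, Inverse scattering for a random potential, Anal. Appl., 17 (2019), 513--567.

\bibitem{Car} C. I. C\^arstea, A note on several inverse problems with generally random coefficients, arXiv:2605.20004.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Weyl type bounds for harmonic functions, Invent. Math., 131 (1998), 257--298.

\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 3rd ed., Springer, 2013.

\bibitem{FG} D. G. de Figueiredo and J.-P. Gossez, Strict monotonicity of eigenvalues and unique continuation, Comm. Partial Differential Equations, 17 (1992), 339--346.

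\bibitem{DS} J. Ding and C. K. Smart, Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice, Invent. Math., 219 (2020), 467--506.

\bibitem{Gia} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Jez} C. Jeznach, Elliptic unique continuation below the Lipschitz threshold, arXiv:2507.23614.

\bibitem{Kec} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta, and E. Saksman, Inverse scattering problem for a two dimensional random potential, Comm. Math. Phys., 279 (2008), 669--703.

\bibitem{LLWY} J. Li, P. Li, X. Wang, and G. Yang, Inverse random potential scattering for the polyharmonic wave equation using far-field patterns, arXiv:2407.15681.

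\bibitem{LW} P. Li and X. Wang, Inverse scattering for the biharmonic wave equation with a random potential, arXiv:2210.05900.

\bibitem{Man} N. Mandache, On a counterexample concerning unique continuation for elliptic equations in divergence form, Math. Phys. Anal. Geom., 1 (1998), 273--292.

\bibitem{Mil} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, Arch. Rational Mech. Anal., 54 (1974), 105--117.

\bibitem{Ouh} E. M. Ouhabaz, Analysis of Heat Equations on Domains, Princeton University Press, 2005.

\bibitem{P61} A. Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, Comm. Pure Appl. Math., 14 (1961), 599--617.

\bibitem{P63} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys., 11 (1963), 95--100.

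\bibitem{Sim} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math., 118 (1983), 525--571.

\bibitem{Sjo} J. Sj\"ostrand, Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations, Ann. Fac. Sci. Toulouse Math., 18 (2009), 739--795.

\bibitem{Uhl} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math., 98 (1976), 1059--1078.

\end{thebibliography}

\end{document}
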